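\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\allowdisplaybreaks[4]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Axisymmetry of stable critical points for the Onsager functional]{On axisymmetry of stable critical points for the Onsager functional with Onsager's potential in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, all stable critical points of the Onsager functional are axisymmetric for a class of interactions containing both the Maier--Saupe potential and Onsager's original potential $|m\times m'|$. This extends the theorem of Guan, Wang and Zhao on the Maier--Saupe potential, and answers for Onsager's potential a question raised by Ball in dimension three. We also reduce stability to a problem in one variable and describe the kernel of the second variation. For global minimizers, axisymmetry is proved for every kernel with nonnegative Taylor coefficients. The proofs need no formula for the critical points. They rest on the fact that a stable critical point is determined by its second moment, and on positivity in the basis of monomials.
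\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the symmetry and stability of critical points of the free energy
\begin{align}\label{energy}
\mathcal{A}[f]=\int_{\Sp}f\log f\,\ud m-\frac{\alpha}{2}\int_{\Sp\times\Sp}K(m\cdot m')f(m)f(m')\,\ud m\,\ud m',
\end{align}
where $n\ge2$, $\alpha>0$, and $f$ is a probability density on $\Sp$. Write $\cK f(m)=\int_{\Sp}K(m\cdot m')f(m')\ud m'$. A {\it critical point} is a positive continuous density which solves
\begin{align}\label{eq:EL}
\log f-\alpha\cK f=\mathrm{const.}\quad\text{on }\Sp.
\end{align}
The {\it isotropic} density $h_0=1/|\Sp|$ is always a solution, and all other solutions are called {\it anisotropic}.

We use three assumptions on the kernel, each stronger than the previous one:
\begin{itemize}
\item[(K1)] $K(t)=\sum_{l\ge1}\kappa_lt^l$ with $\kappa_l\ge0$ and $0<\sum_l\kappa_l<\infty$;
\item[(K2)] in addition, $K(t)=\sum_{j\ge1}a_jt^{2j}$ is even and $a_j$ is nonincreasing in $j$;
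\item[(K3)] in addition, $ja_j$ is nonincreasing in $j$.
\end{itemize}
Up to an additive constant, (K1) describes the nonconstant continuous kernels that are positive definite on spheres of all dimensions \cite{Sch}. The main examples are
\begin{align*}
K(t)=1-(1-t^2)^{p/2},\qquad 0<p\le2.
\end{align*}
They satisfy (K3), because $a_1=p/2$ and $(j+1)a_{j+1}=(j-p/2)a_j$. For $p=2$ we obtain the Maier--Saupe potential $1-(m\cdot m')^2$. For $p=1$ we obtain the excluded volume potential $\sqrt{1-(m\cdot m')^2}$ of Onsager's theory of rigid rods \cite{Ons}.

For the Maier--Saupe potential, \eqref{eq:EL} forces $\log f$ to be a quadratic form. The critical points were classified in \cite{FS,LZZ} for $n=3$, and by Wang--Hoffman \cite{WH} in general. Degond--Frouvelle--Liu \cite{DFL} conjectured that the stable anisotropic ones form a single axisymmetric branch. After the case $n=4$ had been treated by Frouvelle \cite{Frou}, the conjecture was proved for all $n$ by Guan--Wang--Zhao \cite{GWZ}, who decomposed the second variation at the explicit solutions. For $n=3$, axisymmetry of stable critical points is also known when a dipolar term is added \cite{ZWWF,Bal}.

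For Onsager's potential there is no such finite dimensional reduction. The case $n=2$ is studied in \cite{CLW,MR}. For $n=3$, Kayser--Ravech\'e \cite{KR} computed axisymmetric solutions by iteration, and Vollmer \cite{Vol} proved that the first bifurcation from $h_0$ is transcritical and axisymmetric. Ball \cite{Bal} showed that critical points without axial symmetry exist for large $\alpha$. At the end of that paper he asked whether local or global minimizers are axisymmetric, for general kernels and in particular for Onsager's.

We answer this question affirmatively, in every dimension, for local minimizers under (K2) and for global minimizers under (K1). Let
$$V=\Big\{\phi\in L^2(\Sp):\ \int_{\Sp}\phi\,\ud m=0\Big\}.$$
The second variation at a critical point $f$ is the self-adjoint operator $\cH_f$ on $V$ given by
\begin{align}\label{def:H}
\langle\cH_f\phi,\phi\rangle=\int_{\Sp}\frac{\phi^2}{f}\ud m-\alpha\langle\cK\phi,\phi\rangle.
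\end{align}
\begin{definition}
A critical point $f$ is {\rm stable} if $\cH_f\ge0$ on $V$. It is {\rm axisymmetric} if it depends only on $m\cdot\nu$ for some $\nu\in\Sp$. It is {\rm prolate}, with axis $\nu$, if $f(m)=F((m\cdot\nu)^2)$ with $F$ nondecreasing and nonconstant.
\end{definition}
Local minimizers are stable critical points (cf.\ \cite[Section 2]{Bal}). Our main result is the following.

\begin{theorem}\label{thm:1}
Let $n\ge2$ and assume {\rm(K2)}.\\
(i) $h_0$ is stable if and only if $\alpha\le\alpha_c$, where $\alpha_c^{-1}=\frac1{n-1}\fint_{\Sp}K(m_1)(nm_1^2-1)\ud m$.\\
(ii) Every stable anisotropic critical point is prolate, and in particular axisymmetric.\\
(iii) A prolate critical point $f$ with axis $\nu$ is stable if and only if $\langle\cH_f\phi,\phi\rangle\ge0$ for all $\phi\in V$ that depend only on $(m\cdot\nu)^2$.
\end{theorem}
\begin{remark}
For $K=t^2$ one has $\alpha_c=n(n+2)/2$, and the prolate critical points are those with $k=1$ and $\eta>0$ in the notation of \cite{GWZ}. The condition in (iii) is then the one variable inequality which is solved explicitly there. For Onsager's potential and $n=3$ one has $\alpha_c=32/\pi$, in agreement with \cite{Vol}. The new content of the theorem lies in (ii) and (iii). By Ball's examples, stability cannot be omitted from (ii).
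\end{remark}

Critical points are of class $C^1$; see the Appendix. The infinitesimal rotations of a prolate critical point $f$ form the $(n-1)$-dimensional space
$$V_\nu^\top=\{(Am)\cdot\nabla f:\ A\in\mathbb{R}^{n\times n},\ A^T=-A\}.$$
\begin{theorem}\label{thm:2}
Let $n\ge2$, assume {\rm(K2)}, and let $f$ be a stable prolate critical point with axis $\nu$. Then $\mathrm{Ker}\,\cH_f=V_\nu^\top\oplus N_f$, where $N_f$ consists of functions of $(m\cdot\nu)^2$ and $\dim N_f\le1$. There is $c_0>0$ such that $\langle\cH_f\phi,\phi\rangle\ge c_0\|\phi\|_{L^2}^2$ for all $\phi\in V$ orthogonal to $\mathrm{Ker}\,\cH_f$.
\end{theorem}

Define the order tensor
$$Q[\phi]=\int_{\Sp}\Big(m\otimes m-\frac1nI_n\Big)\phi(m)\,\ud m,$$
and call $\nu\cdot Q[f]\nu$ the {\it order parameter} of a prolate critical point. The branch singled out in \cite{DFL} is the one with the largest order parameter. It remains stable for Onsager's potential.
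\begin{theorem}\label{thm:3}
Let $n\ge3$ and assume {\rm(K3)}. There is $\alpha_*\in(0,\alpha_c)$ such that stable anisotropic critical points exist if and only if $\alpha\ge\alpha_*$. For such $\alpha$, exactly one prolate critical point with a given axis has the largest order parameter, and it is stable. For all $\alpha$ outside an at most countable set, every stable prolate critical point satisfies $\mathrm{Ker}\,\cH_f=V_\nu^\top$.
\end{theorem}

For global minimizers, neither evenness of $K$ nor monotonicity of its coefficients is needed.
\begin{theorem}\label{thm:4}
Let $n\ge2$ and assume {\rm(K1)}. Then $\mathcal{A}$ attains its minimum. Every minimizer $f$ is axisymmetric about some $\nu\in\Sp$, and $Q[f]=q(\nu\otimes\nu-\frac1nI_n)$ with $q\ge0$.
\end{theorem}
\begin{remark}
Two questions are left open. We do not prove that the critical point of Theorem \ref{thm:3} is the only stable prolate one up to rotation, which is known for $K=t^2$ \cite{GWZ}. Nor do we know whether Theorem \ref{thm:4} extends to all stable critical points under {\rm(K1)} alone.
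\end{remark}

Several ideas below have earlier sources. Convexity is used to compare a solution of low Morse index with its reflections by Pacella--Weth \cite{PW}. Testing with the coordinates of a spherical embedding goes back to Hersch \cite{Her}. The exchange of two coordinates in Lemma \ref{lem:compare} is an operator version of the argument of Ball \cite{Bal}, and the expansion behind Theorem \ref{thm:4} is the one used for the first Griffiths inequality \cite{Gin}. Theorem \ref{thm:3} uses monotone iteration \cite{Sat} and the analysis of turning points in \cite{CR}; for the first order nature of the transition see also \cite{SS}.

In Section \ref{sec:null} we show that a stable critical point is determined by its order tensor. In Section \ref{sec:eigen} we compare the principal eigenvalues of the linearized operator on different symmetry classes. The four theorems are proved in Section \ref{sec:proof}.

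{\bf Notations}: Integrals without a domain are taken over $\Sp$, $\fint$ is the average, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Sp)$. A {\it weight} is a positive continuous function on $\Sp$. We put $L_{ij}=m_j\partial_i-m_i\partial_j$. We write $X_{ij}$ for the space of $L^2$ functions which are odd in $m_i$ and in $m_j$, and even in each of the other coordinates.

\section{Null directions of the second variation}\label{sec:null}
Assume (K1) and fix any orthonormal coordinates. Let $\Lambda$ be the set of multi-indices $\beta$ with $\kappa_{|\beta|}>0$, and put
$$\Phi_\beta(m)=\Big(\alpha\kappa_{|\beta|}\frac{|\beta|!}{\beta!}\Big)^{1/2}m^\beta,\qquad\Phi=(\Phi_\beta)_{\beta\in\Lambda}.$$
The multinomial theorem gives $\Phi(m)\cdot\Phi(m')=\alpha K(m\cdot m')$. Hence $\Phi$ maps $\Sp$ continuously into $\ell^2=\ell^2(\Lambda)$, and $\sum_\beta|c_\beta\Phi_\beta|\le(\alpha K(1))^{1/2}|c|$ for $c\in\ell^2$. With $\widehat\phi=\int\Phi\phi\in\ell^2$ we have
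\begin{align}\label{eq:feature}
\alpha\cK\phi=\widehat\phi\cdot\Phi,\qquad\alpha\langle\cK\phi,\phi\rangle=|\widehat\phi|^2.
\end{align}

We extend \eqref{def:H} to an arbitrary weight $g$ by
$$\cE_g(\phi)=\int\frac{\phi^2}{g}-|\widehat\phi|^2,$$
and call $g$ {\it stable} if $\cE_g\ge0$ on $V$. For $z=(c_0,c)\in\mathbb{R}\times\ell^2$, let
$$\psi_z=c_0+c\cdot\Phi,\qquad\cB_g(z)=\int\psi_z^2g-|c|^2.$$
The advantage of $\cB_g$ is that it is affine in $g$.

\begin{lemma}\label{lem:dual}
A weight $g$ is stable if and only if $\cB_g(z)\le0$ whenever $\int\psi_zg=0$.
\end{lemma}
\begin{proof}
If $g$ is stable and $\phi=g\psi_z\in V$, then
$$\int\psi_z^2g=c\cdot\widehat\phi\le|c|\Big(\int\frac{\phi^2}g\Big)^{1/2}=|c|\Big(\int\psi_z^2g\Big)^{1/2}.$$
Conversely, given $\phi\in V$, take $c=\widehat\phi$ and choose $c_0$ so that $\int\psi_zg=0$. Then
$$|c|^2=\int\psi_z\phi\le\Big(\int\psi_z^2g\Big)^{1/2}\Big(\int\frac{\phi^2}g\Big)^{1/2}\le|c|\Big(\int\frac{\phi^2}g\Big)^{1/2}.\qedhere$$
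\end{proof}

\begin{lemma}\label{lem:logmean}
Let $f_1,f_2$ be stable critical points for the same $\alpha$. Then $g=\int_0^1f_1^rf_2^{1-r}\ud r$ is a stable weight, and $\cE_g(f_1-f_2)=0$.
\end{lemma}
\begin{proof}
Let $\phi=f_1-f_2\in V$ and $\bar f=(f_1+f_2)/2$. We have $g\le\bar f$ and $\phi/g=\log f_1-\log f_2$. By \eqref{eq:EL} and \eqref{eq:feature}, $\phi/g=\psi_w$ for some $w=(w_0,\widehat\phi)$. Multiplying by $\phi$ and integrating gives $\cE_g(\phi)=0$. Moreover, the bilinear form of $\cB_g$ satisfies
$$\cB_g(w,z)=\int\phi\psi_z-\widehat\phi\cdot c=0\quad\text{for all }z=(c_0,c).$$

Suppose that $g$ is not stable. By Lemma \ref{lem:dual} there is $z_1$ with $\int\psi_{z_1}g=0$ and $\cB_g(z_1)>0$. For $z_0=(1,0)$ we have $\cB_g(z_0)>0$ and $\cB_g(z_0,z_1)=0$. Choose $(t_0,t_1,t_2)\ne0$ such that $z=t_0z_0+t_1z_1+t_2w$ satisfies the two linear conditions
$$\int\psi_zf_1=\int\psi_zf_2=0.$$
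Applying Lemma \ref{lem:dual} to $f_1$ and $f_2$, we get
$$0\ge\cB_{\bar f}(z)\ge\cB_g(z)=t_0^2\cB_g(z_0)+t_1^2\cB_g(z_1).$$
So $t_0=t_1=0$, and the two conditions give $0=\int\psi_w\phi=\int\phi^2/g$. Then $g=f_1=f_2$ is stable, a contradiction.
\end{proof}

The monotonicity of the coefficients enters through the next lemma.
\begin{lemma}\label{lem:key}
Assume {\rm(K2)} and let $g$ be a stable weight. If $\phi\in V$ satisfies $\cE_g(\phi)=0$ and $Q[\phi]=0$, then $\phi=0$.
\end{lemma}
\begin{proof}
For $j\ge1$ define the bounded sequence
$$\mu_j=\iint(m\cdot m')^{2j}\phi(m)\phi(m')\,\ud m\,\ud m'=\Big|\int m^{\otimes2j}\phi\Big|^2\ge0.$$
Contracting two indices and using $|m|=1$, we see that $\mu_{j+1}=0$ implies $\mu_j=0$. The hypotheses give $\int\phi^2/g=\alpha\sum_ja_j\mu_j$, $\mu_1=0$, and $m_im_k\phi\in V$ for all $i,k$. Since $\sum_{i,k}m_im_km_i'm_k'=(m\cdot m')^2$, stability yields
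$$0\le\sum_{i,k=1}^n\cE_g(m_im_k\phi)=\int\frac{\phi^2}g-\alpha\sum_{j\ge1}a_j\mu_{j+1}=-\alpha\sum_{j\ge1}(a_j-a_{j+1})\mu_{j+1}.$$
By (K2), every term of the last sum vanishes. If $a_j>0$, then $a_{j'}>a_{j'+1}$ for some $j'\ge j$, because the coefficients tend to zero. Hence $\mu_{j'+1}=0$, and so $\mu_j=0$. It follows that $\int\phi^2/g=0$.
\end{proof}

\begin{proposition}\label{prop:Q}
Assume {\rm(K2)}. Two stable critical points with the same $\alpha$ and the same order tensor coincide. In particular, a stable critical point $f$ is invariant under every $R\in O(n)$ which commutes with $Q[f]$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:key} to the weight of Lemma \ref{lem:logmean} and to $\phi=f_1-f_2$. For the second claim, note that $f\circ R$ is a stable critical point with order tensor $R^TQ[f]R$.
\end{proof}

\section{Principal eigenvalues of the decomposed operator}\label{sec:eigen}
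In this section we assume (K2). For a weight $g$, the operator $T_g\psi=\alpha\cK(g\psi)$ is compact, self-adjoint and nonnegative on $L^2(g\,\ud m)$, and
\begin{align}\label{eq:ET}
\cE_g(g\psi)=\int(\psi-T_g\psi)\psi g.
\end{align}
Let $X$ be one of the spaces $X_{ij}$ or $X_{ik}\oplus X_{jk}$, with distinct indices. If $gX\subset X$, then $T_g$ preserves $X$, and we denote its largest eigenvalue on $X$ by $\lambda_g(X)$. Since $X\subset V$, we have $\lambda_g(X)\le1$ when $g$ is stable.

\begin{lemma}\label{lem:PF}
Suppose that $gX\subset X$, and that $\int m^\beta m^\gamma g>0$ for all monomials $m^\beta,m^\gamma\in X$. Then $\lambda_g(X)$ is a positive simple eigenvalue on $X$. Its eigenfunction $\psi$ can be chosen so that $\int m^\beta\psi g>0$ for all $\beta\in\Lambda$ with $m^\beta\in X$.
\end{lemma}
\begin{proof}
Let $\Lambda_X=\{\beta\in\Lambda:m^\beta\in X\}$, which is nonempty because $a_1>0$. Define the compact operator $A:\ell^2(\Lambda_X)\to X\subset L^2(g\,\ud m)$ by $Ac=\sum_\beta c_\beta\Phi_\beta$. By \eqref{eq:feature} and parity, $T_g=AA^*$ on $X$. Hence $A^*$ maps each eigenspace of $T_g$ with nonzero eigenvalue isomorphically onto the corresponding eigenspace of $A^*A$.

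The matrix of $A^*A$ has the strictly positive entries $\int\Phi_\beta\Phi_\gamma g$. A maximizer $c$ of its Rayleigh quotient cannot have entries of both signs, since otherwise $(|c_\beta|)$ would give a larger value. By the eigenvalue equation, no entry of $c$ vanishes. Two such vectors cannot be orthogonal, so the eigenvalue is simple. Finally, $(A^*\psi)_\beta=\int\Phi_\beta\psi g$.
\end{proof}

If $g$ is even in every coordinate, the lemma applies to $X_{ij}$. The identity $\lambda_g(X_{ij})\psi=\widehat{g\psi}\cdot\Phi$ then shows that
\begin{align}\label{eq:sign}
m_im_j\psi>0\quad\text{wherever }m_im_j\ne0.
\end{align}

\begin{lemma}\label{lem:compare}
Let $g$ be a weight which is even in every coordinate. Let $i,j,k$ be distinct, and let $\tau$ exchange $m_i$ and $m_j$. If $(m_i^2-m_j^2)(g-g\circ\tau)$ is nonnegative and not identically zero, then $\lambda_g(X_{ik})>\lambda_g(X_{jk})$.
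\end{lemma}
\begin{proof}
Replace $m_i,m_j$ by the coordinates $x=(m_i+m_j)/\sqrt2$ and $y=(m_i-m_j)/\sqrt2$. Then $2xy=m_i^2-m_j^2$, and $\tau$ is the map $y\mapsto-y$. The space $X=X_{ik}\oplus X_{jk}$ consists of the functions which are odd in $m_k$, odd under $(x,y)\mapsto(-x,-y)$, and even in the remaining coordinates. It therefore has the same form in the new coordinates.

In these coordinates, a product of two monomials of $X$ equals $\rho^2$ or $xy\rho^2$ for a monomial $\rho$. We have $\int\rho^2g>0$ and
$$\int xy\rho^2g=\frac12\int xy\rho^2(g-g\circ\tau)>0.$$
Thus Lemma \ref{lem:PF} applies in the new coordinates. The eigenvalue $\lambda_g(X)$ is simple, and its eigenfunction satisfies $\int xm_k\psi g>0$ and $\int ym_k\psi g>0$. Adding these gives $\int m_im_k\psi g>0$. Since $T_g$ preserves both $X_{ik}$ and $X_{jk}$, simplicity forces $\psi$ to lie in one of them, and this must be $X_{ik}$. Simplicity also gives the strict inequality.
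\end{proof}

The rest of this section treats functions of $s=m_1^2$ and is needed only for Theorem \ref{thm:3}. Let $Z$ be the space of bounded functions of $s$. For $f_1,f_2\in Z$ with the same integral, write $f_1\preceq f_2$ if
$$\int_{\{s>s_0\}}(f_2-f_1)\ge0\quad\text{for all }s_0\in[0,1].$$
This is a partial order, and it is preserved under uniform limits. If $f\in Z$ is positive and $\psi\in Z$ is nondecreasing with $\int f\psi=0$, then $f\psi\succeq0$. In particular, two densities satisfy $f_1\preceq f_2$ whenever $f_2/f_1$ is nondecreasing.

\begin{lemma}\label{lem:mono}
Let $n\ge3$ and assume {\rm(K3)}. If $\phi\in Z\cap V$ and $\phi\succeq0$, then $\cK\phi$ is a nondecreasing function of $s$.
\end{lemma}
\begin{proof}
The mean zero solution of $-\Delta U=\phi$ on $\Sp$ is of class $C^1$ and depends only on $s$. The divergence theorem on the caps $\{m_1>x\}$, $0<x<1$, shows that $U$ is nondecreasing in $s$. Thus $L_{12}U=2m_1m_2U'(s)$ belongs to $X_{12}$, and $m_1m_2L_{12}U\ge0$.

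By uniform convergence we may replace $K$ by a partial sum, which again satisfies (K3). For $t=m\cdot m'$ one has $-\Delta t^{2j}=2j(2j+n-2)t^{2j}-2j(2j-1)t^{2j-2}$. Hence $\cK\phi=\widetilde{\cK}U+\mathrm{const}$, where $\widetilde{\cK}$ has the kernel $\sum_{j\ge1}\tilde a_jt^{2j}$ with
$$\tilde a_j=2j(2j+n-2)a_j-(2j+2)(2j+1)a_{j+1}\ge2(2j+1)\big(ja_j-(j+1)a_{j+1}\big)\ge0.$$
Expanding this kernel in monomials, we see that $L_{12}\cK\phi=\widetilde{\cK}L_{12}U$ is a combination of monomials of $X_{12}$ with nonnegative coefficients. So $m_1m_2L_{12}\cK\phi\ge0$, which is the claim.
\end{proof}

For a positive continuous density $f\in Z$, consider the subspace of $L^2(f\,\ud m)$ formed by the functions of $s$ with $\int f\psi=0$. On it we define the compact nonnegative self-adjoint operator
$$S_f\psi=T_f\psi-\int fT_f\psi.$$
Its largest eigenvalue $\lambda(f)$ is positive, since $a_1>0$. By \eqref{eq:ET}, the condition in Theorem \ref{thm:1}(iii) with $\nu=e_1$ says that $\lambda(f)\le1$.

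\begin{lemma}\label{lem:radial}
Let $n\ge3$ and assume {\rm(K3)}. Then $S_f$ has a continuous, nondecreasing and nonconstant eigenfunction with eigenvalue $\lambda(f)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mono}, $S_f$ preserves the cone of bounded nondecreasing functions. This cone spans a dense subspace, so it contains some $\psi_0$ whose projection $\psi$ onto the top eigenspace is nonzero. The iterates $\lambda(f)^{-k}S_f^k\psi_0$ converge to $\psi$, so $\psi$ is nondecreasing. It is continuous because it lies in the range of $S_f$, and nonconstant because $\int f\psi=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
By the Appendix, every critical point $f$ satisfies
\begin{align}\label{eq:rot}
T_f(L_{ij}\log f)=L_{ij}\log f.
\end{align}

\subsection{Proof of Theorem \ref{thm:1}}
We start with (ii). Let $f$ be a stable critical point, and choose coordinates in which $Q[f]=\mathrm{diag}\{q_1,\dots,q_n\}$ with $q_1\ge\dots\ge q_n$. By Proposition \ref{prop:Q}, $f$ is even in every coordinate.

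Suppose that $q_i>q_j$. Then $L_{ij}f\in X_{ij}$, and integration by parts gives
$$\int m_im_jL_{ij}f=\int(m_i^2-m_j^2)f=q_i-q_j>0.$$
By \eqref{eq:rot} and stability, $\lambda_f(X_{ij})=1$. Lemma \ref{lem:PF} shows that $L_{ij}\log f$ is a positive multiple of the eigenfunction in \eqref{eq:sign}. Thus
\begin{align}\label{eq:order}
q_i>q_j\quad\Longrightarrow\quad\lambda_f(X_{ij})=1,\ \text{ and }\ m_im_jL_{ij}f>0\ \text{ wherever }m_im_j\ne0.
\end{align}

We claim that $q_2=q_n$. Otherwise $n\ge3$ and $q_1\ge q_2>q_n$. Write $m_1=r\cos\theta$ and $m_n=r\sin\theta$, so that $\partial_\theta=-L_{1n}$. By \eqref{eq:order}, $f$ is strictly decreasing in $\theta\in(0,\pi/2)$ when $r>0$. The exchange of $m_1$ and $m_n$ is the map $\theta\mapsto\pi/2-\theta$, so Lemma \ref{lem:compare} applies with $(i,j,k)=(1,n,2)$. Together with \eqref{eq:order} it gives
$$\lambda_f(X_{12})>\lambda_f(X_{2n})=1,$$
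contrary to stability. This proves the claim.

By Proposition \ref{prop:Q}, $f$ is now invariant under $O(1)\times O(n-1)$, that is, $f=F(m_1^2)$. If $q_1=q_2$, the same proposition gives $f=h_0$. If $q_1>q_2$, then \eqref{eq:order} and $L_{12}f=2m_1m_2F'(m_1^2)$ give $F'>0$ on $(0,1)$. This proves (ii).

\medskip
For (iii), let $f=F(m_1^2)$ be any prolate critical point. The function $L_{12}\log f\in X_{12}$ is nonzero, and $m_1m_2L_{12}\log f\ge0$. So it is not orthogonal in $L^2(f\,\ud m)$ to the eigenfunction in \eqref{eq:sign}. By \eqref{eq:rot}, $\lambda_f(X_{12})=1$, and this eigenvalue is simple on $X_{12}$. If $n\ge3$, Lemma \ref{lem:compare} with $(i,j,k)=(1,3,2)$ gives $\lambda_f(X_{23})<1$.

Write $m=(m_1,\sqrt{1-m_1^2}\,\xi)$ with $\xi=(\xi_2,\dots,\xi_n)\in\mathbb{S}^{n-2}$. The space $L^2$ is the orthogonal sum over $l\ge0$ of the spaces spanned by the products $b(m_1)Y(\xi)$, where $Y$ is a spherical harmonic of degree $l$. The operator $T_f$ commutes with $O(n-1)$. Hence $T_f(bY)=(T_{f,l}b)Y$, with an operator $T_{f,l}$ which does not depend on $Y$.

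Let $l\ge1$, and let $b$ be an eigenfunction of $T_{f,l}$ with nonzero eigenvalue. The range of $\cK$ consists of even functions, so $b$ has the parity of $l$. Choose $Y=\mathrm{Im}\,(\xi_3+\sqrt{-1}\,\xi_2)^l$; for $n=2$ only $l=1$ and $Y=\xi_2$ occur. Then $bY\in X_{12}$ for odd $l$, and $bY\in X_{23}$ for even $l$. Hence the eigenvalue is at most $1$. It equals $1$ only if $bY$ is a multiple of $L_{12}\log f$, and then $l=1$.

By \eqref{eq:ET}, we conclude that $\cE_f\ge0$ on the sum of the spaces with $l\ge1$, and that its null space there is
\begin{align}\label{eq:null}
\mathrm{span}\{L_{1j}f:\ 2\le j\le n\}=V_\nu^\top.
\end{align}
On the odd functions of $m_1$ we have $\cK\phi=0$, so $\cE_f$ is positive definite. These two subspaces and the functions of $m_1^2$ in $V$ decompose $V$, and they are mutually orthogonal for $\cE_f$. This proves (iii).

\medskip
For (i), the Funk--Hecke theorem says that $h_0\cK$ acts on the spherical harmonics of degree $l$ on $\Sp$ as a scalar $k_l\ge0$, and $k_l\to0$. Evaluating $h_0\cK(nm_1^2-1)$ at $e_1$ gives $k_2=\alpha_c^{-1}$. The density $h_0$ is stable exactly when $\alpha\max_{l\ge1}k_l\le1$. In the case of equality, Lemma \ref{lem:key} shows that a nonzero harmonic of a degree attaining the maximum has nonzero order tensor. This degree is therefore $2$. \qed

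\subsection{Proof of Theorem \ref{thm:2}}
Since $\cH_f\ge0$, its kernel is the null space of $\cE_f$ in $V$. The decomposition above and \eqref{eq:null} give $\mathrm{Ker}\,\cH_f=V_\nu^\top\oplus N_f$, where $N_f$ consists of functions of $(m\cdot\nu)^2$. By Lemma \ref{lem:key}, $Q$ is injective on $N_f$. Its values there are multiples of $\nu\otimes\nu-\frac1nI_n$, so $\dim N_f\le1$. Finally, $\cH_f$ is a compact perturbation of a coercive operator on $V$. Hence $0$ is an isolated point of its spectrum, which gives the estimate. \qed

\subsection{Proof of Theorem \ref{thm:3}}
We take $\nu=e_1$ and divide the proof into four steps.

\smallskip
{\it Step 1. The maximal solution.} For a density $f\in Z$ let $\Psi_\alpha f=e^{\alpha\cK f}/\int e^{\alpha\cK f}$. If $f_1\preceq f_2$, then $\Psi_\alpha f_2/\Psi_\alpha f_1$ is nondecreasing by Lemma \ref{lem:mono}. Thus $\Psi_\alpha$ preserves the order. Also $\Psi_\alpha f\le C:=e^{\alpha K(1)}h_0$. Let $f^0$ be the probability density of the form $C\mathbf{1}_{\{s>s_0\}}$. It dominates every density in $Z$ which is bounded by $C$.

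The sequence $\Psi_\alpha^kf^0$, $k\ge1$, is therefore decreasing for $\preceq$. It is bounded and equicontinuous, so it converges uniformly to a critical point $f_\alpha$. If a density $f\in Z$ satisfies $f\preceq\Psi_\alpha f$, then $f\preceq f^0$, and so $f\preceq\Psi_\alpha^kf\preceq\Psi_\alpha^kf^0$. Thus
\begin{align}\label{eq:max}
f\preceq\Psi_\alpha f\quad\Longrightarrow\quad f\preceq f_\alpha.
\end{align}
In particular $h_0\preceq f_\alpha$. By Lemma \ref{lem:mono} and \eqref{eq:EL}, $f_\alpha$ is nondecreasing in $s$, so it is either $h_0$ or prolate. Any other critical point $f\in Z$ satisfies $f\preceq f_\alpha$, and hence $\int sf<\int sf_\alpha$. Finally, if $\alpha'>\alpha$, then $\Psi_{\alpha'}f_\alpha/f_\alpha$ is nondecreasing, and \eqref{eq:max} gives $f_\alpha\preceq f_{\alpha'}$.

\smallskip
{\it Step 2. Its stability.} Let $f=f_\alpha$ be prolate, and suppose that $\lambda=\lambda(f)>1$. Take $\psi$ from Lemma \ref{lem:radial} and put $f^\delta=fe^{\delta\psi}/\int fe^{\delta\psi}$. For small $\delta>0$,
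$$\frac{e^{\delta\psi}}{\int fe^{\delta\psi}}-1-\frac\delta\lambda\psi$$
is an increasing function of $\psi$, and its integral against $f$ vanishes. Hence $f^\delta-f-\delta f\psi/\lambda\succeq0$. Since $\alpha\cK(f\psi)=\lambda\psi+\mathrm{const}$, Lemma \ref{lem:mono} shows that $\alpha\cK f^\delta-\alpha\cK f-\delta\psi$ is nondecreasing. Up to a constant, this function is $\log(\Psi_\alpha f^\delta/f^\delta)$. By \eqref{eq:max} we get $f^\delta\preceq f$. But $f\preceq f^\delta$ and $f\ne f^\delta$, a contradiction. So $f_\alpha$ is stable by Theorem \ref{thm:1}(iii).

Combining this with Theorem \ref{thm:1}(ii), we see that stable anisotropic critical points exist exactly when $f_\alpha\ne h_0$. By Step 1, this property persists when $\alpha$ increases. Let $\alpha_*$ be the infimum of such $\alpha$.

\smallskip
{\it Step 3. The threshold.} For any positive density $f$ we have $\langle\cK\phi,\phi\rangle\le K(1)\|\phi\|_{L^1}^2\le K(1)\int\phi^2/f$. A prolate critical point has a nonzero null direction, so $\alpha_*\ge1/K(1)$. At $\alpha=\alpha_c$, for $Y=m_1^2-\frac1n$,
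$$\mathcal{A}[h_0(1+\varepsilon Y)]=\mathcal{A}[h_0]-\frac{\varepsilon^3}6\fint Y^3+O(\varepsilon^4),\qquad\fint Y^3=\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)}>0.$$
So $h_0$ is not a minimizer for $\alpha$ slightly below $\alpha_c$. A minimizer exists (see Section \ref{sub:min}) and is a stable critical point. Hence $\alpha_*<\alpha_c$.

Through $u=\alpha\cK f$, the critical points in $Z$ correspond to the zeros of the real analytic map
$$G(\alpha,u)=u-\alpha\cK\Big(\frac{e^u}{\int e^u}\Big),$$
where $u$ is a continuous function of $s$. At a zero,
$$D_uG\,\psi=\psi-\alpha\cK\Big(f\Big(\psi-\int f\psi\Big)\Big).$$
This is a Fredholm operator of index zero. The map $\psi\mapsto f(\psi-\int f\psi)$ identifies its kernel with the functions of $s$ in $\mathrm{Ker}\,\cH_f$.

At $(\alpha_*,h_0)$ this kernel is trivial, because $\alpha_*<\alpha_c$. By the implicit function theorem, there is no anisotropic solution in $Z$ near $(\alpha_*,h_0)$. As $\alpha\downarrow\alpha_*$, a subsequence of the $f_\alpha$ converges uniformly to a critical point, which is therefore different from $h_0$ and dominates it. Thus $f_{\alpha_*}\ne h_0$.

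\smallskip
{\it Step 4. The exceptional set.} Let $f$ be stable and prolate with $N_f\ne\{0\}$. Then $\lambda(f)=1$. By Theorem \ref{thm:2}, $N_f$ is spanned by $\phi=f\psi$, with $\psi$ as in Lemma \ref{lem:radial}. Since $\phi/f-\alpha\cK\phi$ is constant, integration against $\phi$ annihilates the range of $D_uG$. On the other hand,
$$\int\phi\,\partial_\alpha G=-\frac1\alpha\int f\psi u=-\frac1{2\alpha}\iint\big(\psi(m)-\psi(m')\big)\big(u(m)-u(m')\big)f(m)f(m')\,\ud m\,\ud m'<0,$$
because $\psi$ and $u$ are continuous, nondecreasing and nonconstant in $s$.

Hence $DG$ is onto and has a one dimensional kernel. Near this zero, the zero set of $G$ is an analytic arc $(\alpha(r),u(r))$ whose tangent spans $\mathrm{Ker}\,DG$. On the arc, $D_uG$ can have a kernel only where $\alpha'(r)=0$. An analytic function of one variable has at most countably many critical values. By separability, countably many such arcs cover all stable prolate critical points with axis $e_1$ and $N_f\ne\{0\}$. This completes the proof. \qed

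\subsection{Proof of Theorem \ref{thm:4}}\label{sub:min}
Fix any orthonormal coordinates. For $c\in\ell^2$ let
$$J(c)=\frac12|c|^2-\log\int e^{c\cdot\Phi},\qquad f_c=\frac{e^{c\cdot\Phi}}{\int e^{c\cdot\Phi}}.$$
For every density $f$ of finite entropy, \eqref{eq:feature} gives
$$\mathcal{A}[f]+\frac12|c-\widehat f|^2=J(c)+\int f\log\frac f{f_c}.$$
The last integral is nonnegative and vanishes only for $f=f_c$. Taking first $c=\widehat f$ and then $f=f_c$, we obtain $\inf\mathcal{A}=\inf J$. The functional $J$ is coercive and weakly lower semicontinuous, so both infima are attained. Moreover, every minimizer $f$ of $\mathcal{A}$ equals $f_c$, where $c=\widehat f$ minimizes $J$.

Fix such a minimizer. For a multi-index $\gamma$ we have the absolutely convergent expansion
\begin{align}\label{eq:series}
\int m^\gamma e^{c\cdot\Phi}=\sum_{k\ge0}\frac1{k!}\sum_{\beta_1,\dots,\beta_k}c_{\beta_1}\cdots c_{\beta_k}\int m^\gamma\Phi_{\beta_1}\cdots\Phi_{\beta_k}.
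\end{align}
The last integral is positive if $\gamma+\beta_1+\dots+\beta_k\in(2\mathbb{Z})^n$, and zero otherwise. Replacing every $c_\beta$ by $|c_\beta|$ preserves $|c|$ and cannot lower $J$. Using \eqref{eq:series} with $\gamma=0$, we deduce that
\begin{align}\label{eq:ferro}
c_{\beta_1}\cdots c_{\beta_k}\ge0\quad\text{whenever }\beta_1+\dots+\beta_k\in(2\mathbb{Z})^n.
\end{align}

Let $\Gamma\subset(\mathbb{Z}/2\mathbb{Z})^n$ be the subgroup generated by the classes of those $\beta$ with $c_\beta\ne0$. By \eqref{eq:ferro}, the sign of a nonzero product $c_{\beta_1}\cdots c_{\beta_k}$ depends only on the class of $\beta_1+\dots+\beta_k$. It thus defines a character $\chi:\Gamma\to\{\pm1\}$, and there is no cancellation in \eqref{eq:series}. We obtain:
\begin{itemize}
\item[($*$)] The moment $\int m^\gamma f$ vanishes if the class of $\gamma$ is not in $\Gamma$. Otherwise it is nonzero and has the sign $\chi(\gamma)$.
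\end{itemize}
This holds in {\it every} orthonormal coordinate system, with $\Gamma$ and $\chi$ depending on the system. Put $P=\int mf$ and $Q=Q[f]$. In every such system, ($*$) implies
\begin{align}\label{eq:PQ}
P_iP_j\ne0\ \Longrightarrow\ P_iP_jQ_{ij}>0\quad(i\ne j),\qquad\text{and}\qquad Q_{12}Q_{13}Q_{23}\ge0\quad(n\ge3).
\end{align}

Let $q_1\ge\dots\ge q_n$ be the eigenvalues of $Q$, with orthonormal eigenvectors $v_1,\dots,v_n$. Suppose that $q_2>q_n$, and put $a=q_1-q_2\ge0$, $b=q_2-q_n>0$. Choose the first three coordinates in the span of $v_1,v_2,v_n$ so that
$$v_n=\Big(\sin\delta,\frac{\cos\delta}{\sqrt2},\frac{\cos\delta}{\sqrt2}\Big),\qquad v_1=\Big(\cos\delta,-\frac{\sin\delta}{\sqrt2},-\frac{\sin\delta}{\sqrt2}\Big).$$
On this span $Q=q_2I+a\,v_1\otimes v_1-b\,v_n\otimes v_n$. For small $\delta>0$ we find
$$Q_{12}=Q_{13}=-\frac{(a+b)\sin\delta\cos\delta}{\sqrt2}<0,\qquad Q_{23}=\frac{a\sin^2\delta-b\cos^2\delta}2<0,$$
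which contradicts \eqref{eq:PQ}. Hence $q_2=\dots=q_n$.

If $P=0$, let $\nu=v_1$. If $P\ne0$, let $\nu=P/|P|$. In the latter case, \eqref{eq:PQ} shows that $P$ has only one nonzero component in an eigenbasis of $Q$, so $\nu$ is an eigenvector. Using \eqref{eq:PQ} in a basis containing $(\nu\pm e)/\sqrt2$, we also get $\nu\cdot Q\nu>e\cdot Qe$ for every unit vector $e\perp\nu$. In both cases, therefore, $P$ is a multiple of $\nu$ and $Q=q(\nu\otimes\nu-\frac1nI_n)$ with $q\ge0$.

Now let $e\perp\nu$ and $v\perp e$ be unit vectors, and take them as the first two coordinate axes. Then $P_1=Q_{12}=0$. By ($*$),
$$\int(m\cdot e)^k(m\cdot v)^lf=0\quad\text{for all odd }k\text{ and all }l\ge0.$$
As $v$ varies, the powers $(m\cdot v)^l$ span all polynomials in the projection of $m$ onto $e^\perp$. Thus $f$ is orthogonal to every polynomial which is odd under the reflection across $e^\perp$, and so $f$ is invariant under this reflection. These reflections generate the stabilizer of $\nu$ in $O(n)$. Hence $f$ depends only on $m\cdot\nu$. \qed

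\section*{Appendix}
We record the regularity used above. For $n=3$, a stronger statement is proved in \cite{Vol,Bal}.

\medskip
\noindent{\bf Proposition.} {\it Assume {\rm(K1)}. Every critical point $f$ belongs to $C^1(\Sp)$ and satisfies \eqref{eq:rot}.}
\begin{proof}
With $t=m\cdot m'$ we have $|L_{ij}t^l|\le l|t|^{l-1}\sqrt{1-t^2}$. Hence
$$\int|L_{ij}t^l|\,\ud m'\le|\mathbb{S}^{n-2}|\int_{-1}^1l|t|^{l-1}(1-t^2)^{(n-2)/2}\ud t\le2|\mathbb{S}^{n-2}|.$$
The fields $L_{ij}$ span every tangent space, and $f$ is bounded. So the series $\cK f=\sum_l\kappa_l\int t^lf(m')\ud m'$ converges in $C^1$, and $f\in C^1$ by \eqref{eq:EL}. Since $\cK$ commutes with rotations, $L_{ij}\log f=\alpha\cK(L_{ij}f)=T_f(L_{ij}\log f)$.
\end{proof}

\end{document}
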